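\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bX}{\mathbb X}
\newcommand{\kL}{\mathcal L}
\newcommand{\kH}{\mathcal H}
\newcommand{\kU}{\mathcal U}
\newcommand{\kR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ww}{\mathrm{w}}

\begin{document}

\title[Recovering Initial States: A Short Proof]{A Short Proof of Initial State Recovery from Time Averages for Quasilinear Parabolic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matioc and Walker showed that a small time average determines a small solution of a quasilinear parabolic equation. A short proof of their theorem is given. It uses the semigroup of the linearization at zero and a contraction in a norm with two time weights, and it needs no estimates for evolution operators. The differentiability assumption on the quasilinear part is removed along the way.
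\end{abstract}

\maketitle

\section{Introduction and Main Result}

Can the initial state of a diffusion process be identified when only a time average has been measured? We consider this question for the problem
\begin{equation}\label{P}
u'=A(u)u+f(u)\,,\quad t\in(0,T]\,,\qquad \int_0^T\ww(t)\,u(t)\,\rd t=M\,,
\end{equation}
in which the operators $A(u)$ generate analytic semigroups, $f$ is superlinear near zero, and $\ww$ is a scalar weight. Matioc and Walker \cite[Theorem~1.1]{MW} proved that \eqref{P} is well-posed for every $T>0$ and small $M$. We give a short proof of their theorem under weaker hypotheses.

Linear problems of this type were studied by Tikhonov \cite{Ti} and Dokuchaev~\cite{Do}, and the semilinear case by Schmitz and Walker \cite{SW}. Guidetti~\cite{Gu} obtained solutions of maximal regularity for the related problem of recovering a source from a time integral. For quasilinear equations with other nonlocal conditions, see \cite{Li} and the references in \cite{MW}.

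The difficulty of \eqref{P} is that passing from the average to the initial state costs as many derivatives as $A(u)$ does. The proof in \cite{MW} inverts $\int_0^T\ww(t)U_{A(u)}(t,0)\,\rd t$, where $U_{A(u)}$ is the evolution operator of $A(u(\cdot))$, and shows that the inverse is Lipschitz continuous in $u$. This endpoint estimate is obtained from the series which defines $U_{A(u)}$. It leads to a contraction in a H\"older norm, which in turn calls for further stability estimates and for a Lipschitz continuous derivative of $A$.

We write instead $A_0:=A(0)$ and
\begin{equation}\label{N}
u'=A_0u+N(u)\,,\qquad N(u):=\big(A(u)-A_0\big)u+f(u)\,,
\end{equation}
so that only one fixed operator has to be inverted. For an initial state of regularity $\alpha$, the natural bound for $N(u)$ at regularity $\alpha$ is $t^{-1}$, which just fails to be integrable. The main observation is that the \emph{pair} of bounds $t^{-1+\ve}$ at regularity $\alpha-\ve$ and $t^{-1-\ve}$ at regularity $\alpha+\ve$ can take the place of integrability. Both the linear problem and $N$ preserve this pair of bounds.

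\subsection*{Main Result}
Let $E_0$ and $E_1$ be real or complex Banach spaces. We write $\kH(E_1,E_0)$ for the set of operators in $\kL(E_1,E_0)$ which, with domain $E_1$, generate a strongly continuous analytic semigroup on $E_0$. Assume that
\begin{subequations}\label{H}
\begin{equation}\label{H1}
E_1\hookrightarrow E_0\ \text{ compactly and densely}\,,\qquad A_0=A(0)\in\kH(E_1,E_0)\,.
\end{equation}
Let $E_2:=\mathrm{dom}(A_0^2)$ carry the graph norm. For each $\theta\in(0,1)$ choose an admissible interpolation functor $(\cdot,\cdot)_\theta$ of exponent $\theta$, as in \cite[I.Section~2.11]{Am}, and put $E_\theta:=(E_0,E_1)_\theta$ and $E_{1+\theta}:=(E_1,E_2)_\theta$. The norm of $E_\theta$ is denoted by $\|\cdot\|_\theta$. Let
\begin{equation}\label{H2}
0\le\beta<\alpha<\alpha_0<\gamma\le1\,,\qquad \ell>0\,,\qquad 0<\xi<\min\Big\{\alpha+\frac1{\ell+1},1\Big\}\,,
\end{equation}
and let $\bB$ be the open ball in $E_\beta$ with center $0$ and radius $r_0>0$. With $C^{1-}$ standing for local Lipschitz continuity, the quasilinear part is to satisfy
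\begin{equation}\label{H3}
\begin{gathered}
A\in C^{1-}\big(\bB,\kL(E_1,E_0)\big)\cap C^{1-}\big(\bB,\kL(E_{1+\alpha_0},E_{\alpha_0})\big)\,,\\
A(y)E_{1+\alpha}\subset E_\alpha\,,\quad y\in\bB\,.
\end{gathered}
\end{equation}
The conditions on the weight are
\begin{equation}\label{H4}
\ww\in C^1([0,T])\,,\quad \ww(0)\ne0\,,\quad \int_0^T\ww(t)e^{tA_0}\,\rd t\ \text{ is injective on }E_0\,.
\end{equation}
Finally, $f:E_\xi\cap\bB\to E_\gamma$ satisfies $f(0)=0$ and, for $y,z\in E_\xi\cap\bB$,
\begin{equation}\label{H5}
\begin{aligned}
\|f(y)-f(z)\|_\gamma&\le c\big(\|y\|_\xi^\ell+\|z\|_\xi^\ell\big)\|y-z\|_\xi\\
&\quad+c\big(\|y\|_\xi^{\ell+1}+\|z\|_\xi^{\ell+1}\big)\|y-z\|_\beta\,.
\end{aligned}
\end{equation}
\end{subequations}

\begin{thm}\label{MT}
Let $T>0$, assume \eqref{H}, and let
\begin{equation}\label{mu}
\max\{\xi-\alpha,0\}<\mu<\frac1{\ell+1}\,,\qquad \rho:=\min\{\alpha-\beta,\,1-\mu(\ell+1)\}\,.
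\end{equation}
There are $m_0,L>0$ with the following property. If $M\in E_{1+\alpha}$ and $\|M\|_{1+\alpha}\le m_0$, then \eqref{P} has exactly one solution
\begin{equation}\label{reg}
u\in C^\rho\big([0,T],E_\beta\big)\cap C\big([0,T],E_\alpha\big)\cap C\big((0,T],E_1\big)\cap C^1\big((0,T],E_0\big)
\end{equation}
for which
\begin{equation}\label{small}
[u]:=\sup_{0<t\le T}\big(\|u(t)\|_\beta+t^\mu\|u(t)\|_\xi\big)\le L\,.
\end{equation}
This solution satisfies \eqref{reg} and $\lim_{t\to0^+}t^\mu\|u(t)\|_\xi=0$ for every pair $(\mu,\rho)$ as in \eqref{mu}. The solutions for two such averages obey $[u-\bar u]\le c\|M-\bar M\|_{1+\alpha}$.
\end{thm}

\begin{rems}
{\bf (a)} The hypotheses are those of \cite[Theorem~1.1]{MW}, except that $A:\bB\to\kL(E_{1+\alpha},E_\alpha)$ is required there to have a locally Lipschitz continuous derivative. We keep only the inclusion in \eqref{H3}.

{\bf (b)} Uniqueness refers to small solutions. This is implicit in the statement in \cite{MW}, whose proof gives uniqueness in a small ball for a norm stronger than $[\,\cdot\,]$. Some such restriction is necessary; see Section~\ref{S42}.
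\end{rems}

Section~\ref{S2} solves the linear problem for $A_0$. Theorem~\ref{MT} is proved in Section~\ref{S3}, and Section~\ref{S4} illustrates the two remarks. No result of \cite{MW} is used.

\section{The Operator $A_0$: Linear Theory}\label{S2}

Throughout Sections~\ref{S2} and~\ref{S3} we assume \eqref{H} and fix $\mu,\rho$ as in \eqref{mu}. Put $S(t):=e^{tA_0}$ and $\Lambda:=\omega-A_0$, where $\omega>0$ lies in the resolvent set of $A_0$. By interpolation, $\Lambda:E_{1+\theta}\to E_\theta$ is an isomorphism for $0\le\theta\le1$.

\subsection{Function Spaces}
We recall some textbook facts about the real interpolation spaces $D_\theta:=(E_0,E_1)_{\theta,\infty}$, $0<\theta<1$. One has $(E_0,E_1)_{\theta,1}\hookrightarrow E_\theta\hookrightarrow D_\theta$, see \cite[I.Section~2.11]{Am}. The reiteration theorem \cite[Theorem~3.5.3]{BL} therefore gives
\begin{gather}
D_\theta=(E_0,E_{\alpha_0})_{\theta/\alpha_0,\infty}\,,\qquad 0<\theta<\alpha_0\,,\label{reit}\\
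D_\theta\hookrightarrow E_\eta\,,\quad \|y\|_\eta\le c\,\|y\|_0^{1-\eta/\theta}\,|y|_\theta^{\eta/\theta}\,,\qquad 0\le\eta<\theta<1\,.\label{int}
\end{gather}
Here $|\cdot|_\theta$ is the norm of $D_\theta$. By \cite[Section~2.2]{Lu} we may take
\[
|y|_\theta:=\|y\|_0+\sup_{0<\tau\le T}\tau^{1-\theta}\|\Lambda S(\tau)y\|_0\,,
\]
and for $0<t\le 2T$ and $0<\theta<\eta\le1$ we have the smoothing estimates
\begin{equation}\label{sm}
\|S(t)y\|_\eta\le c\,t^{\theta-\eta}|y|_\theta\,,\qquad \|\Lambda^2S(t)y\|_0\le c\,t^{\theta-2}|y|_\theta\,.
\end{equation}
Moreover, the semigroup of any operator in $\kH(E_1,E_0)$ is strongly continuous on $E_0$ and $E_1$, and hence on each $E_\theta$, $0<\theta<1$, by interpolation and density.

Now fix
\begin{equation}\label{eps}
0<\ve<\min\{\rho,\alpha_0-\alpha\}\,,\qquad \alpha_\pm:=\alpha\pm\ve\,,
\end{equation}
so that $\beta<\alpha_-<\alpha_+<\alpha_0$. Let $\bF$ be the Banach space of all $g\in C((0,T],E_0)$ with
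\[
\|g\|_\bF:=\sup_{0<t\le T}\max\big\{t^{1-\ve}|g(t)|_{\alpha_-}\,,\ t^{1+\ve}|g(t)|_{\alpha_+}\big\}<\infty\,.
\]
By \eqref{int},
\begin{equation}\label{FL}
\bF\subset C\big((0,T],E_\alpha\big)\,,\qquad \bF\hookrightarrow L_1\big((0,T),E_\beta\big)\,.
\end{equation}
We set $\bX:=C([0,T],E_\beta)\cap C((0,T],E_1)$ and look for solutions in the Banach space
\[
\bE:=\big\{u\in\bX\,:\,\|u\|_\bE:=[u]+\|\Lambda u\|_\bF<\infty\big\}\,.
\]

\subsection{The Cauchy Problem}
The next result is a variant of the maximal regularity theorem of Da Prato and Grisvard \cite{DG}; see \cite{Si} for the spaces $D_\theta$ and \cite{An,CS,Lu} for time weights. Since the bound $t^{-1-\ve}$ is not integrable, we carry out the classical computation in our setting.

\begin{prop}\label{P1}
For $x\in D_\alpha$ and $g\in\bF$ define $u=\kU(x,g)$ by
\[
u(t):=S(t)x+\int_0^tS(t-s)g(s)\,\rd s\,,\quad t\in[0,T]\,.
\]
Then $\kU\in\kL(D_\alpha\times\bF,\bE)$, and $u\in C^1((0,T],E_0)$ solves $u'=A_0u+g$. Moreover,
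\begin{equation}\label{dec}
\sup_{0<t\le T}t^{1-\alpha}\|u(t)\|_1<\infty\,,\qquad \lim_{t\to0^+}t^\mu\|u(t)\|_\xi=0\,,
\end{equation}
the latter for every $\mu$ as in \eqref{mu}.
\end{prop}

\begin{proof}
Let $|x|_\alpha+\|g\|_\bF\le1$. Since $x\in E_\beta$, \eqref{FL} shows that $u\in C([0,T],E_\beta)$ with norm at most $c$. For $\alpha<\eta\le1$, \eqref{sm} gives
\[
\|u(t)\|_\eta\le c\,t^{\alpha-\eta}+c\int_0^t(t-s)^{\alpha_--\eta}s^{\ve-1}\,\rd s\le c\,t^{\alpha-\eta}\,.
\]
Taking $\eta=1$, and then $\max\{\alpha,\xi\}<\eta<\min\{\alpha+\mu,1\}$, we get \eqref{dec} and $[u]\le c$.

Let $\theta\in\{\alpha_-,\alpha_+\}$ and $t,\tau\in(0,T]$. We apply \eqref{sm}, measuring $g(s)$ in $D_{\alpha_-}$ for $s<t/2$ and in $D_\theta$ for $s>t/2$:
\begin{align*}
\|\Lambda^2S(\tau)u(t)\|_0
&\le c\,(t+\tau)^{\alpha-2}+c\,(t+\tau)^{\alpha_--2}\int_0^{t/2}s^{\ve-1}\,\rd s\\
&\quad+c\,t^{\alpha-\theta-1}\int_{t/2}^t(t-s+\tau)^{\theta-2}\,\rd s\\
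&\le c\,(t+\tau)^{\alpha-2}+c\,t^{\alpha-\theta-1}\tau^{\theta-1}
\le c\,t^{\alpha-\theta-1}\tau^{\theta-1}\,.
\end{align*}
The last step uses that $\alpha-\theta-1$ and $\theta-1$ are negative with sum $\alpha-2$. Together with $\|\Lambda u(t)\|_0\le c\,t^{\alpha-1}$, this yields $|\Lambda u(t)|_{\alpha_\pm}\le c\,t^{-1\mp\ve}$.

Finally, \eqref{sm} implies $\|S(\tau)y-y\|_0\le c\,\tau^\theta|y|_\theta$. Hence the continuous functions $\Lambda S(\tau)u$ converge to $\Lambda u$ in $E_0$ as $\tau\to0$, locally uniformly on $(0,T]$. Thus $u\in C((0,T],E_1)$ and $\|u\|_\bE\le c$. We may now differentiate the identity $u(t)=x+A_0\int_0^tu\,\rd s+\int_0^tg\,\rd s$, which holds for every mild solution.
\end{proof}

\subsection{The Linear Problem with Prescribed Average}
The following proposition is where both weights are needed. The Fredholm argument in part~(i) of its proof is that of \cite[Proposition~4.1]{SW}. The splitting of the integral in part~(ii) is a standard device of real interpolation.

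\begin{prop}\label{P2}
For $M\in E_{1+\alpha}$ and $g\in\bF$ there is exactly one $x\in D_\alpha$ such that $u=\kU(x,g)$ satisfies $\int_0^T\ww u\,\rd t=M$. Setting $\kR(M,g):=u$ defines an operator $\kR\in\kL(E_{1+\alpha}\times\bF,\bE)$.
\end{prop}

\begin{proof}
{\bf (i)} For $s\in[0,T]$, integration by parts gives
\begin{align*}
P(s)&:=\Lambda\int_s^T\ww(t)S(t-s)\,\rd t\\
&\phantom{:}=\ww(s)-\ww(T)S(T-s)+\int_s^T(\omega\ww+\ww')(t)\,S(t-s)\,\rd t\,,
\end{align*}
first on $E_1$ and then, since $\Lambda$ is closed, on $E_0$. So the operators $P(s)$ are uniformly bounded on $E_0$, strongly continuous in $s$, and commute with every $\Lambda S(\tau)$, $\tau>0$. By \eqref{H1}, $S(t)$ is compact and norm continuous for $t>0$, whence $P(0)-\ww(0)$ is compact. By \eqref{H4} and the Fredholm alternative, $P(0)$ is invertible on $E_0$. Fubini's theorem now shows that the condition $\int_0^T\ww u\,\rd t=M$ is equivalent to
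\[
x=P(0)^{-1}\Big(\Lambda M-\int_0^TP(s)g(s)\,\rd s\Big)\,.
\]

{\bf (ii)} In view of Proposition~\ref{P1}, it remains to show that this $x$ satisfies $|x|_\alpha\le c$ when $\|M\|_{1+\alpha}+\|g\|_\bF\le1$. Clearly $\|x\|_0\le c$ and $|\Lambda M|_\alpha\le c$. For $\tau\in(0,T]$ we commute $\Lambda S(\tau)$ with $P(0)^{-1}$ and $P(s)$, and split the integral at $s=\tau$:
\begin{align*}
\|\Lambda S(\tau)x\|_0&\le c\,\|\Lambda S(\tau)\Lambda M\|_0+c\int_0^T\|\Lambda S(\tau)g(s)\|_0\,\rd s\\
&\le c\,\tau^{\alpha-1}\Big(1+\tau^{-\ve}\int_0^\tau s^{\ve-1}\,\rd s+\tau^{\ve}\int_\tau^Ts^{-\ve-1}\,\rd s\Big)\le c\,\tau^{\alpha-1}\,.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{MT}}\label{S3}

\subsection{Preliminaries}
The set $\kH(E_1,E_0)$ is open in $\kL(E_1,E_0)$, see \cite[I.Theorem~1.3.1]{Am}. We can thus fix $0<r<\min\{r_0,1\}$ such that, on the ball $\|y\|_\beta\le r$, the map $A$ takes values in $\kH(E_1,E_0)$ and is uniformly Lipschitz continuous in both norms of \eqref{H3}. For $y,\bar y$ in this ball, the operator $(A(y)-A(\bar y))\Lambda^{-1}$ has norm at most $c\|y-\bar y\|_\beta$ on $E_0$ and on $E_{\alpha_0}$. Hence \eqref{reit} gives
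\begin{equation}\label{AL}
\big\|\big(A(y)-A(\bar y)\big)\Lambda^{-1}\big\|_{\kL(D_{\alpha_\pm})}\le c\,\|y-\bar y\|_\beta\,.
\end{equation}

\begin{lem}\label{L1}
There is $c_1>0$ such that
\[
\big\|\big(A(v)-A(\bar v)\big)z\big\|_\bF\le c_1[v-\bar v]\,\|z\|_\bE\,,\qquad \|f(v)-f(\bar v)\|_\bF\le c_1L^\ell\,[v-\bar v]
\]
whenever $z\in\bE$ and $v,\bar v\in\bX$ with $[v],[\bar v]\le L\le r$.
\end{lem}

\begin{proof}
Both functions belong to $C((0,T],E_0)$ by \eqref{H3} and \eqref{H5}. The first bound follows from \eqref{AL}. For the second, \eqref{H5} gives
\[
\|f(v(t))-f(\bar v(t))\|_\gamma\le c\,L^\ell\, t^{-\mu(\ell+1)}[v-\bar v]\,,
\]
and we have $E_\gamma\hookrightarrow D_{\alpha_\pm}$ and $\mu(\ell+1)<1-\ve$ by \eqref{eps}.
\end{proof}

For uniqueness we also need the classical theorem of Sobolevskii and Tanabe on the linear Cauchy problem, in the following form \cite[II.Theorem~1.2.1]{Am}:
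\begin{itemize}
\item[(U)] If $B\in C^\rho([0,T],\kH(E_1,E_0))$, then $z=0$ is the only solution of $z'=B(t)z$, $z(0)=0$, in $C([0,T],E_0)\cap C((0,T],E_1)\cap C^1((0,T],E_0)$.
\end{itemize}

\subsection{Proof of Theorem~\ref{MT}}
Let $c_0>0$ bound the norms of $\kU$ and $\kR$. Choose $L\in(0,r]$ with $c_0c_1(2L+L^\ell)\le1/2$ and put $m_0:=L/(2c_0)$. Let $\|M\|_{1+\alpha}\le m_0$.

\medskip\noindent{\bf (i) Existence.}
With $N$ from \eqref{N}, set $F(u):=\kR(M,N(u))$. Since
\[
N(v)-N(u)=\big(A(v)-A_0\big)(v-u)+\big(A(v)-A(u)\big)u+f(v)-f(u)\,,
\]
Lemma~\ref{L1} shows that, for $u,v\in\bE$,
\begin{equation}\label{con}
\|F(v)-F(u)\|_\bE\le\tfrac12\|v-u\|_\bE\qquad\text{if }\ \|u\|_\bE\le L\ \text{ and }\ [v]\le L\,.
\end{equation}
As $\|F(0)\|_\bE\le c_0m_0=L/2$, the map $F$ is a contraction of the closed ball of radius $L$ in $\bE$ into itself. By Propositions~\ref{P1} and~\ref{P2}, its fixed point $u$ lies in $C^1((0,T],E_0)$, solves \eqref{P}, and satisfies \eqref{small} and \eqref{dec}. For two averages, \eqref{con} and the linearity of $\kR$ give $\|u-\bar u\|_\bE\le2c_0\|M-\bar M\|_{1+\alpha}$.

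\medskip\noindent{\bf (ii) H\"older continuity.}
By \eqref{dec}, \eqref{AL}, and $\Lambda u\in\bF$,
\[
\|A(u(t))u(t)\|_0\le c\,t^{\alpha-1}\,,\qquad |A(u(t))u(t)|_{\alpha_-}\le c\,t^{\alpha-1-\alpha_-}\,.
\]
Hence \eqref{int}, \eqref{H5}, and \eqref{dec} yield
\[
\|u'(t)\|_\beta\le c\,t^{\alpha-1-\beta}+c\,t^{-\mu(\ell+1)}\le c\,t^{\rho-1}\,.
\]
Integration gives $u\in C^\rho([0,T],E_\beta)$. Like \eqref{dec}, this holds for every pair $(\mu,\rho)$ as in \eqref{mu}.

\medskip\noindent{\bf (iii) Continuity in $E_\alpha$.}
We freeze the coefficient at $x:=u(0)$ and write
\begin{equation}\label{fr}
u'=A(x)u+h\,,\qquad h:=\big(A(u)-A(x)\big)u+f(u)\in\bF\,.
\end{equation}
By \eqref{AL} and step~(ii),
\[
\|h(t)\|_\alpha\le c\,|h(t)|_{\alpha_+}\le c\,t^{\rho-1-\ve}+c\,t^{-\mu(\ell+1)}\,.
\]
Since $\ve<\rho$, we obtain $h\in L_1((0,T),E_\alpha)$. Also $u\in L_1((0,T),E_1)$ by \eqref{dec}. Multiplying \eqref{fr} by $\ww$ and integrating by parts, we find
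\[
\ww(0)x=\ww(T)u(T)-\int_0^T\ww'u\,\rd t-A(x)M-\int_0^T\ww h\,\rd t\,.
\]
Every term on the right lies in $E_\alpha$, the third one by \eqref{H3}. So $x\in E_\alpha$. The semigroup of $A(x)\in\kH(E_1,E_0)$ is strongly continuous on $E_\alpha$, and \eqref{fr} gives
\[
u(t)=e^{tA(x)}x+\int_0^te^{(t-s)A(x)}h(s)\,\rd s\,.
\]
Therefore $u\in C([0,T],E_\alpha)$, which completes the proof of \eqref{reg}.

\medskip\noindent{\bf (iv) Uniqueness.}
Let $v$ be any solution of \eqref{P} satisfying \eqref{reg} and \eqref{small}. We first show that $v\in\bE$. Since $v(0)\in E_\alpha\subset D_\alpha$ and $c_0c_1L\le1/2$, Lemma~\ref{L1} shows that the affine map
\[
z\mapsto\kU\big(v(0),(A(v)-A_0)z+f(v)\big)
\]
is a contraction on $\bE$. Its fixed point solves $z'=A(v)z+f(v)$ with $z(0)=v(0)$, and so does $v$. Applying (U) with $B=A(v(\cdot))$ to the difference, we get $v=z\in\bE$ and $v=\kU(v(0),N(v))$. Since $v$ has average $M$, Proposition~\ref{P2} gives $v=F(v)$. Now \eqref{con} implies $v=u$.\qed

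\section{Examples}\label{S4}

\subsection{Nonlocal Diffusion with a Lipschitz Coefficient}
Let $\Omega\subset\R^n$ be a bounded smooth domain. Consider the nonlocal diffusion equation (cf.~\cite{CL})
\[
\partial_tu=a\Big(\int_\Omega u\,\rd x\Big)\Delta u\quad\text{in }\Omega\,,\qquad u=0\quad\text{on }\partial\Omega\,,
\]
where $a\in C^{1-}(\R)$ and $a(0)>0$. Let $\ww\in C^1([0,T])$ be nonnegative with $\ww(0)>0$. We take $E_0=L_2(\Omega)$, $E_1=H^2(\Omega)\cap H^1_0(\Omega)$, complex interpolation, $f=0$, $\beta=0$, and $0<\alpha<1/4$. Condition \eqref{H3} holds because $A(y)$ is $A_0$ times a locally Lipschitz scalar function of $y$. Condition \eqref{H4} holds because $\int_0^T\ww(t)e^{t\lambda}\,\rd t>0$ for each eigenvalue $\lambda$ of the self-adjoint operator $A_0$. Theorem~\ref{MT} thus recovers an initial state in $H^{2\alpha}(\Omega)$ from every small average in $H^{2+2\alpha}(\Omega)\cap H_0^1(\Omega)$. Coefficients such as $a(s)=1+|s|$, which the hypotheses of \cite{MW} exclude, are allowed.

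\subsection{Nonuniqueness of Large Solutions}\label{S42}
Take $E_0=E_1=\mathbb C$, $A=0$, $T=1$, $\ww=1$, and $f(y)=i|y|^2y$, with $\beta=0$, $\ell=2$, $r_0=3$, and the other exponents as in \eqref{H2}. Then \eqref{H} and the hypotheses of \cite[Theorem~1.1]{MW} hold. Both $u=0$ and $u(t)=\sqrt{2\pi}\,e^{2\pi it}$ solve \eqref{P} with $M=0$. Hence \eqref{small} cannot be dropped from the uniqueness assertion, however small $m_0$ is.

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems. Vol.~I: Abstract Linear Theory}, Birkh\"auser, Basel, 1995.

\bibitem{An} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A, 115 (1990), pp.~91--107.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

\bibitem{CL} M.~Chipot and B.~Lovat, \emph{On the asymptotic behaviour of some nonlocal problems}, Positivity, 3 (1999), pp.~65--81.

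\bibitem{CS} Ph.~Cl\'ement and G.~Simonett, \emph{Maximal regularity in continuous interpolation spaces and quasilinear parabolic equations}, J. Evol. Equ., 1 (2001), pp.~39--67.

\bibitem{DG} G.~Da~Prato and P.~Grisvard, \emph{Equations d'\'evolution abstraites non lin\'eaires de type parabolique}, Ann. Mat. Pura Appl., 120 (1979), pp.~329--396.

\bibitem{Do} N.~Dokuchaev, \emph{On recovering parabolic diffusions from their time-averages}, arXiv:1609.01890.

\bibitem{Gu} D.~Guidetti, \emph{Determining the source term in an abstract parabolic problem from a time integral of the solution}, Seminario di Analisi Matematica, Universit\`a di Bologna, 2011.

\bibitem{Li} G.~M. Lieberman, \emph{Nonlocal problems for quasilinear parabolic equations}, in Nonlinear Problems in Mathematical Physics and Related Topics I, Springer, 2002.

\bibitem{Lu} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.

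\bibitem{MW} B.-V. Matioc and Ch.~Walker, \emph{Recovering initial states in certain quasilinear parabolic problems from time averages}, arXiv:2510.21687.

\bibitem{SW} L.~S. Schmitz and Ch.~Walker, \emph{Recovering initial states in semilinear parabolic problems from time-averages}, arXiv:2407.03829.

\bibitem{Si} E.~Sinestrari, \emph{On the abstract Cauchy problem of parabolic type in spaces of continuous functions}, J. Math. Anal. Appl., 107 (1985), pp.~16--66.

\bibitem{Ti} I.~V. Tikhonov, \emph{On the solvability of a problem with a nonlocal integral condition for a differential equation in a Banach space}, Differ. Equ., 34 (1998), pp.~841--844.

\end{thebibliography}
\end{document}
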